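\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gabc}{g_{abc}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\renewcommand{\phi}{\varphi}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title[The Dirac spectrum of homogeneous 3-spheres: a short proof]
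{On the Dirac spectrum of homogeneous 3-spheres: a short proof of the theorems of Kling and Schueth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kling and Schueth found the smallest eigenvalue of the squared Dirac operator for all left-invariant metrics of positive scalar curvature on $S^3$ and $\SO(3)$, and they proved that the Dirac spectrum distinguishes left-invariant metrics of arbitrary scalar curvature up to isometry. We give a short proof of both results, covering all spin structures and the multiplicities. The eigenvalue estimate needs only Fourier series on great circles and one anticommutation relation.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The eigenvalues of the Dirac operator of a closed Riemannian spin manifold carry some, but not all, information about the metric. They do not suffice to tell all flat tori or all lens spaces apart; see~\cite{Gin} and~\cite{BL}. They do determine the volume and certain curvature integrals, by the heat asymptotics of Dlubek and Friedrich~\cite{DF}. Within a family of metrics depending on few parameters, such invariants and one explicitly known eigenvalue can be enough to recover the metric.

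This article concerns the family of homogeneous metrics on $S^3\cong\SU(2)$ and $\SO(3)=S^3/\{\pm1\}$. Up to isometry, these are the left-invariant metrics $\gabc$, $a,b,c>0$, for which the quaternions $a\ii,b\jj,c\kk$ are orthonormal. When two of the parameters agree, the entire Dirac spectrum is known from the work of Hitchin~\cite{Hi} and B\"ar~\cite{Ba}. For general parameters, Lauret~\cite{La} found the first positive eigenvalue of the Laplacian on functions, and Kling and Schueth~\cite{KS}, extending Kling's thesis~\cite{Kl}, obtained the following counterpart for spinors. We write $D$ for the Dirac operator of $(S^3,\gabc)$, and $D^{\alpha_0}$, $D^{\alpha_1}$ for those of $(\SO(3),\gabc)$ with its trivial and its nontrivial spin structure. The orientation is arbitrary.

\begin{theorem}[Kling--Schueth]
\label{thm:first}
Suppose that $\gabc$ has positive scalar curvature, and put
\[
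C\coloneqq\frac12\Bigl(\frac{ab}c+\frac{bc}a+\frac{ca}b\Bigr),\qquad \mu\coloneqq a+b+c-C.
\]
Then $C\ge\mu>0$, and the least absolute value of an eigenvalue is $\mu$ for $D$ and for $D^{\alpha_1}$, and $C$ for $D^{\alpha_0}$. The lowest eigenspaces of $(D^{\alpha_0})^2$ and $(D^{\alpha_1})^2$ have dimension~$2$. So does that of $D^2$, unless $a=b=c$, in which case it has dimension~$4$.
\end{theorem}

The proof in~\cite{KS} writes $D$ in terms of tridiagonal matrices, two for each irreducible representation of $\SU(2)$. The first five representations are examined one by one, and the others are handled by Gershgorin's theorem and an induction with several families of base cases. We know of no later proof.

Our argument uses neither representations nor matrices. We write $D=aT_1+bT_2+cT_3-C$, where each $T_\ell$ is independent of the metric and differentiates along the fibers of one Hopf fibration. The anticommutator of two of these operators is twice the third, so $D^2$ has no mixed terms: it is a sum of three quadratic polynomials, each in a single~$T_\ell$. Since $T_\ell$ has integer spectrum, it is easy to bound each summand from below. This already proves the theorem for $D^{\alpha_0}$. For $D^{\alpha_1}$ one more inequality is required, and it comes from completing a square.

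As in~\cite{KS}, Theorem~\ref{thm:first} and the heat invariants lead to a rigidity statement which has no curvature hypothesis.

\begin{theorem}[Kling--Schueth]
\label{thm:isometry}
Two homogeneous metrics on $S^3$ for which $D$ has the same spectrum are isometric. For each $j\in\{0,1\}$, two homogeneous metrics on $\SO(3)$ for which $D^{\alpha_j}$ has the same spectrum are isometric.
\end{theorem}

For this second theorem we keep the strategy of~\cite{KS} and only shorten the computations. We do so by using symmetric functions of the Christoffel symbols, as Lin, Schmidt, and Sutton~\cite{LSS} did for the Laplacian. Let us also mention that Henkel and Lauret~\cite{HL} recently determined the first eigenvalue on $1$-forms for the metrics $\gabc$. Their estimate for coexact forms likewise avoids representation matrices, by a different method which compares the curl operator with that of the round sphere.

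Section~\ref{sec:prelims} introduces the operators $T_\ell$ and computes $D^2$. Theorems~\ref{thm:first} and~\ref{thm:isometry} are proved in Sections~\ref{sec:smallest} and~\ref{sec:invar}, respectively. No result of~\cite{KS} is assumed.

\section{Preliminaries}
\label{sec:prelims}

\noindent
We regard $S^3$ as the group of unit quaternions and set $(e_1,e_2,e_3)\coloneqq(\ii,\jj,\kk)$ and $(a_1,a_2,a_3)\coloneqq(a,b,c)$. Throughout, $(\ell,m,n)$ is a cyclic permutation of $(1,2,3)$. The left-invariant vector fields $E_\ell(x)\coloneqq xe_\ell$ satisfy $[E_\ell,E_m]=2E_n$, and the fields $X_\ell\coloneqq a_\ell E_\ell$ form an orthonormal frame for $\gabc$.

It is a standard fact that each homogeneous metric on $S^3$ or $\SO(3)$ is isometric to some $\gabc$, and that permuting $a,b,c$ does not change the isometry class; see~\cite{Mi} and \cite[Section~2]{LSS}. Reversing the orientation only changes the sign of the Dirac operator. As we will prove both theorems using only the spectrum of its square, we may orient by $(X_1,X_2,X_3)$.

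\begin{definition}
With $C$ as in Theorem~\ref{thm:first}, let
\[
p_\ell\coloneqq C-\frac{a_ma_n}{a_\ell},\qquad
\kappa\coloneqq p_1p_2+p_2p_3+p_3p_1,\qquad v\coloneqq abc.
\]
\end{definition}

Then
\begin{equation}
\label{eq:p}
p_1+p_2+p_3=C,\qquad p_m+p_n=\frac{a_ma_n}{a_\ell}>0,
\end{equation}
and consequently
\begin{equation}
\label{eq:ap}
a_\ell^2=(p_\ell+p_m)(p_\ell+p_n)=p_\ell^2+\kappa.
\end{equation}
Since $[X_m,X_n]=2(p_m+p_n)X_\ell$, Koszul's formula gives
\begin{equation}
\label{eq:LC}
\nabla_{X_\ell}X_\ell=0,\qquad \nabla_{X_\ell}X_m=2p_\ell X_n,\qquad \nabla_{X_\ell}X_n=-2p_\ell X_m.
\end{equation}
By \cite[Theorem~4.3]{Mi}, whose $\mu_\ell$ is our $2p_\ell$, the Ricci tensor is diagonal in this frame, with
\begin{equation}
\label{eq:ric}
\Ric(X_\ell,X_\ell)=8p_mp_n,\qquad\text{hence}\qquad \scal=8\kappa.
\end{equation}

As the spinor module we take $\HH\cong\C^2$. Complex scalars act from the right, and Clifford multiplication by $X_\ell$ is left multiplication by $e_\ell$. The frame identifies the spin structure of $S^3$ with $S^3\times\Spin(3)$, and thus the space of spinor fields with
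\[
C^\infty(S^3,\HH)=\Gamma_0\oplus\Gamma_1,\qquad
\Gamma_j\coloneqq\{\phi\mid\phi(-x)=(-1)^j\phi(x)\text{ for all }x\}.
\]
The spin structure $\alpha_j$ of $\SO(3)$ is the quotient of $S^3\times\Spin(3)$ by the involution $(x,u)\mapsto(-x,(-1)^ju)$. Therefore $D^{\alpha_j}$ is the restriction of $D$ to $\Gamma_j$; compare~\cite{Ba}.

We use the real $L^2$ product $(\phi,\psi)\coloneqq\int_{S^3}\operatorname{Re}(\bar\phi\psi)\,dx$, where $dx$ is the volume element of $\gabc$. It is $1/v$ times the round one, so it is bi-invariant. For symmetric operators $A,B$, we say that $A\ge B$ on $\Gamma_j$ if $(A\phi,\phi)\ge(B\phi,\phi)$ for all $\phi\in\Gamma_j$.

\begin{definition}
For $\phi\in C^\infty(S^3,\HH)$, let $T_\ell\phi\coloneqq e_\ell\,E_\ell(\phi)$.
\end{definition}

Each $T_\ell$ preserves $\Gamma_0$ and $\Gamma_1$. It is symmetric, being the product of two commuting skew-symmetric operators.

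\begin{proposition}
Let $f_\ell(t)\coloneqq a_\ell^2t^2-2a_\ell p_\ell t$. Then
\begin{gather}
T_mT_n+T_nT_m=2T_\ell,\label{eq:anti}\\
D=a_1T_1+a_2T_2+a_3T_3-C,\label{eq:D}\\
D^2=C^2+f_1(T_1)+f_2(T_2)+f_3(T_3).\label{eq:D2}
\end{gather}
\end{proposition}

\begin{proof}
From $e_me_n=-e_ne_m=e_\ell$ we get $T_mT_n+T_nT_m=e_\ell[E_m,E_n]=2T_\ell$. The spinor connection is
\[
\nabla_X\phi=X(\phi)+\tfrac12\sum_{r<s}\gabc(\nabla_XX_r,X_s)\,e_re_s\phi;
\]
see \cite[Chapter~II, \S4]{LM}. By~\eqref{eq:LC}, this means $\nabla_{X_\ell}=a_\ell E_\ell+p_\ell e_\ell$. Hence $D=\sum_\ell e_\ell\nabla_{X_\ell}=\sum_\ell(a_\ell T_\ell-p_\ell)$, which is~\eqref{eq:D}. If we square~\eqref{eq:D} and apply~\eqref{eq:anti} to the mixed terms, then $T_\ell$ appears with the coefficient $2a_ma_n-2Ca_\ell=-2a_\ell p_\ell$. This gives~\eqref{eq:D2}.
\end{proof}

\begin{remark}
Formula~\eqref{eq:D} is classical (\cite{Hi}, \cite{Ba}), and \eqref{eq:D2} is the Schr\"odinger--Lichnerowicz formula, which here reads $D^2=\sum_\ell(a_\ell T_\ell-p_\ell)^2+\frac14\scal$. The relations~\eqref{eq:anti} define the anticommutator spin algebra of Arik and Kayserilioglu~\cite{AK}. Relations of this kind also occur for Dirac--Dunkl operators; see~\cite{DGV}.
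\end{remark}

\section{The smallest Dirac eigenvalues}
\label{sec:smallest}

\noindent
Consider the following spaces, both of complex dimension~$2$:
\[
K_0\coloneqq\{x\mapsto u\mid u\in\HH\}\subset\Gamma_0,\qquad
K_1\coloneqq\{x\mapsto x^{-1}u\mid u\in\HH\}\subset\Gamma_1.
\]
(For the round metric, they are the two spaces of Killing spinors.) A map $\phi$ lies in $K_1$ if and only if the product $x\phi(x)$ is constant, and $E_\ell(x\phi)=xe_\ell(\phi-T_\ell\phi)$. Thus,
\begin{equation}
\label{eq:K}
K_j=\{\phi\mid T_1\phi=T_2\phi=T_3\phi=j\phi\}\qquad\text{for }j\in\{0,1\},
\end{equation}
the case $j=0$ being obvious. By~\eqref{eq:D}, $D$ acts as $-C$ on $K_0$ and as $\mu$ on $K_1$. We will obtain Theorem~\ref{thm:first} from the following statement.

\begin{theorem}
\label{thm:explicit}
Let $\scal>0$. Then:
\begin{itemize}
\item[(i)] On $\Gamma_0$, the operator $D^2-C^2$ is nonnegative and has kernel $K_0$.
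\item[(ii)] On $\Gamma_1$, the operator $D^2-\mu^2$ is nonnegative and has kernel $K_1$.
\end{itemize}
\end{theorem}

Two lemmas are needed, neither of which depends on $a,b,c$.

\begin{lemma}
\label{lem:fourier}
If a real polynomial $f$ is nonnegative on $2\Z+j$, then $f(T_\ell)\ge0$ on $\Gamma_j$. In particular, $T_\ell^2\ge1$ on $\Gamma_1$.
\end{lemma}

\begin{proof}
Let $\phi\in\Gamma_j$ and $x\in S^3$. Viewing $\HH$ as a left vector space over $\R+\R e_\ell\cong\C$, we expand $\phi$ in a Fourier series along the integral curve of $E_\ell$ through $x$:
\[
\phi(x\exp(te_\ell))=\sum_{k\in\Z}\exp(-kte_\ell)\,u_k(x),\qquad u_k(x)\in\HH.
\]
Only $k\in2\Z+j$ occur, since $\exp(\pi e_\ell)=-1$. Along this curve $T_\ell$ is $e_\ell\frac d{dt}$, which multiplies the $k$-th term by~$k$. By the right invariance of $dx$ and Parseval's identity,
\[
(f(T_\ell)\phi,\phi)=\int_{S^3}\sum_{k\in2\Z+j}f(k)\,|u_k(x)|^2\,dx\ge0.\qedhere
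\]
\end{proof}

\begin{lemma}
\label{lem:square}
On $\Gamma_1$ we have $(T_3-1)^2\le(T_1-1)^2+(T_2-1)^2+2(T_3^2-1)$.
\end{lemma}

\begin{proof}
Put $S\coloneqq T_1+T_2-T_3$. By~\eqref{eq:anti}, $S^2=\sum_\ell T_\ell^2-2S$. The right side of the asserted inequality minus its left side is therefore
\[
\sum_\ell T_\ell^2-2S-1=S^2-1=\frac12(S-1)^2+\frac12\sum_\ell(T_\ell^2-1),
\]
and this is nonnegative on $\Gamma_1$ by Lemma~\ref{lem:fourier}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
By \eqref{eq:ap} and \eqref{eq:ric}, the hypothesis says that
\begin{equation}
\label{eq:pos}
|p_\ell|<a_\ell\qquad\text{for }\ell=1,2,3.
\end{equation}

(i) Even integers $k$ satisfy $2|k|\le k^2$, and hence $f_\ell(k)\ge a_\ell(a_\ell-|p_\ell|)k^2$. So \eqref{eq:D2} and Lemma~\ref{lem:fourier} yield
\[
D^2-C^2\ge\sum_\ell a_\ell(a_\ell-|p_\ell|)\,T_\ell^2\qquad\text{on }\Gamma_0.
\]
The coefficients are positive by~\eqref{eq:pos}. Thus $D^2-C^2\ge0$ on $\Gamma_0$, and an element of its kernel is annihilated by all $T_\ell$, so it lies in $K_0$.

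\smallskip
(ii) Applying \eqref{eq:D2} to a nonzero element of $K_1$ shows that $\mu^2=C^2+\sum_\ell f_\ell(1)$. Hence $D^2-\mu^2=Q_1+Q_2+Q_3$, where
\[
Q_\ell\coloneqq f_\ell(T_\ell)-f_\ell(1)=a_\ell(a_\ell-p_\ell)(T_\ell^2-1)+a_\ell p_\ell(T_\ell-1)^2.
\]
From now on, we work on $\Gamma_1$. There $T_\ell^2\ge1$, so \eqref{eq:pos} gives
\begin{equation}
\label{eq:Q}
Q_\ell\ge a_\ell p_\ell(T_\ell-1)^2.
\end{equation}
By~\eqref{eq:p}, at most one $p_\ell$ fails to be positive. After a cyclic change of indices we may assume $p_1,p_2>0$. Let $\gamma\coloneqq\max\{0,-a_3p_3\}$. We claim that
\begin{equation}
\label{eq:claim}
\gamma<a_1p_1,\qquad\gamma<a_2p_2,\qquad Q_3\ge-\gamma\bigl((T_1-1)^2+(T_2-1)^2\bigr).
\end{equation}
If $p_3\ge0$, then $\gamma=0$ and this is clear from~\eqref{eq:Q}. Let $p_3<0$. For $\ell=1,2$ we have $p_\ell>|p_3|$ by~\eqref{eq:p}, hence $a_\ell>a_3$ by~\eqref{eq:ap}, hence $a_\ell p_\ell>\gamma$. Moreover, $a_3(a_3-p_3)>2\gamma$ by~\eqref{eq:pos}, so that
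\[
Q_3\ge\gamma\bigl(2(T_3^2-1)-(T_3-1)^2\bigr).
\]
Lemma~\ref{lem:square} now completes the proof of~\eqref{eq:claim}.

Together, \eqref{eq:Q} and \eqref{eq:claim} give
\[
D^2-\mu^2\ge(a_1p_1-\gamma)(T_1-1)^2+(a_2p_2-\gamma)(T_2-1)^2
\]
with positive coefficients. Thus $D^2-\mu^2\ge0$ on $\Gamma_1$, and an element $\phi$ of its kernel satisfies $T_1\phi=T_2\phi=\phi$. Then also $T_3\phi=\phi$ by~\eqref{eq:anti}, and $\phi\in K_1$ by~\eqref{eq:K}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
We have $\mu=\sum_\ell(a_\ell-p_\ell)>0$ by~\eqref{eq:pos}. Next, $a\le\frac12\bigl(\frac{ab}c+\frac{ca}b\bigr)$, with equality exactly if $b=c$. Adding the three inequalities of this form gives $a+b+c\le2C$, that is, $\mu\le C$, with equality exactly if $a=b=c$. By Theorem~\ref{thm:explicit}, the smallest eigenvalues of $(D^{\alpha_0})^2$ and $(D^{\alpha_1})^2$ are $C^2$ and $\mu^2$, with eigenspaces $K_0$ and $K_1$. Since $D=D^{\alpha_0}\oplus D^{\alpha_1}$, the smallest eigenvalue of $D^2$ is $\mu^2$. Its eigenspace is $K_0\oplus K_1$ if $a=b=c$, and $K_1$ otherwise.
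\end{proof}

\section{Spectral determination of the metric}
\label{sec:invar}

\noindent
We turn to Theorem~\ref{thm:isometry}. Fix one of the three operators $D$, $D^{\alpha_0}$, $D^{\alpha_1}$, call it~$P$, and let $M$ be the underlying manifold. A function of $(a,b,c)$ will be called \emph{audible} if it is determined by the spectrum of $P^2$, counted with multiplicities.

\begin{remark}
\label{rem:heat}
For a closed homogeneous spin $3$-manifold, the heat expansion of~\cite{DF} states that, as $t\searrow0$,
\[
\Tr\,e^{-tP^2}=\frac{2\,\vol(M)}{(4\pi t)^{3/2}}
\Bigl(1-\frac{\scal}{12}\,t+\frac{5\,\scal^2-8\|\Ric\|^2-7\|R\|^2}{1440}\,t^2+O(t^3)\Bigr).
\]
In dimension three the curvature tensor satisfies $\|R\|^2=4\|\Ric\|^2-\scal^2$, so the coefficient of $t^2$ in the parentheses is $(\scal^2-3\|\Ric\|^2)/120$. The volume is $2\pi^2/v$ for $S^3$ and $\pi^2/v$ for $\SO(3)$. It follows that $v$, $\kappa=\scal/8$, and $\|\Ric\|^2$ are audible.
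\end{remark}

Expanding $v=(C-p_1)(C-p_2)(C-p_3)$ and using $p_1+p_2+p_3=C$, we find
\begin{equation}
\label{eq:prod}
p_1p_2p_3=\kappa C-v.
\end{equation}
So $v$, $\kappa$, and $C$ determine the elementary symmetric functions of $p_1,p_2,p_3$. By~\eqref{eq:ap}, they then determine $a,b,c$ up to order, and with them the isometry class of $\gabc$. \emph{It remains only to show that $C$ is audible.} As $\kappa$ is audible, we may distinguish cases according to its sign.

\subsection{Positive scalar curvature}
If $P=D^{\alpha_0}$, then $C$ is audible by Theorem~\ref{thm:first}. For the other two operators, that theorem shows that $\mu$ is audible, and we recover $q\coloneqq ab+bc+ca$ as in \cite[Section~4]{KS}. Let $s\coloneqq a+b+c$. Summing~\eqref{eq:ap} gives $a^2+b^2+c^2=C^2+\kappa$, and the definition of $C$ gives $a^2b^2+b^2c^2+c^2a^2=2vC$. Hence
\[
\mu(s+C)=s^2-C^2=\kappa+2q\qquad\text{and}\qquad q^2=2v(s+C).
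\]
It follows that $\mu=2v(\kappa/q^2+2/q)$. For fixed $v,\kappa>0$, this is a strictly decreasing function of $q>0$. Thus $q$ is audible, and so is $2C=q^2/(2v)-\mu$.

\subsection{Nonpositive scalar curvature}
By \eqref{eq:ric} and~\eqref{eq:prod},
\[
\tfrac1{64}\|\Ric\|^2=\kappa^2-2Cp_1p_2p_3=\kappa^2+2vC-2\kappa C^2.
\]
For fixed $v>0$ and $\kappa\le0$, this is a strictly increasing function of $C>0$. So $C$ is audible by Remark~\ref{rem:heat}, and Theorem~\ref{thm:isometry} is proved.\qed

\end{document}
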